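\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\cc{\mathcal{C}}
\def\cf{\mathcal{F}}
\def\cg{\mathcal{G}}
\def\ct{\mathcal{T}}
\def\eps{\varepsilon}
\newcommand{\Prob}{\mathbb P}
\newcommand{\law}{\operatorname{law}}
\newcommand{\Ent}{\operatorname{Ent}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}

\title{Restoring Sample Continuity in Infinite Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A measurable stationary field on a locally compact Polish group is known to be sample continuous as soon as its paths are continuous in some second countable topology. Peled asked whether this holds on every Polish group, and proposed Hilbert space as a test case. We show that the answer is yes for Hilbert space and no in general.

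On Hilbert space we obtain the full dichotomy of Tsirelson and Peled: either the field is sample continuous, or every set on which its paths can be made continuous in a second countable topology is Haar null. The proof rests on Talagrand's Gaussian transportation inequality. The counter example lives on an extension of Hilbert space by a compact Abelian group.
\end{abstract}
\maketitle

\section{Introduction}

A random field has a \emph{natural modification} if some second countable topology on its time set makes almost all of its paths continuous. This notion, due to Tsirelson \cite{TS}, is in general much weaker than sample continuity, because the topology need not be related to the one the time set already has. For stationary processes on the line Tsirelson stated that the two properties coincide. His proof was faulty, and Peled \cite[theorems 4 and 11]{PE} gave a correct one, for all locally compact Polish groups. The result is a dichotomy: a measurable stationary field which is not sample continuous has a natural modification only on sets of Haar measure zero.

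The main question left open in \cite{PE} (section 5, problem 1) is whether a natural modification still forces sample continuity on an arbitrary Polish group. Hilbert and Banach spaces are proposed there as test cases. Peled also explains (problem 3) why his method cannot be run with Christensen's Haar null sets \cite{CH}: it needs Fubini's theorem, which fails for them.

In this article we prove that the dichotomy nevertheless holds on Hilbert space, with Haar null sets as the exceptional sets (theorem \ref{hilbert_thm}). The proof extends to all nuclear Fr\'echet spaces (theorem \ref{frechet_thm}). We also answer the general question, in the negative (theorem \ref{counter_thm}). It is enough to adjoin to the translations of $\ell^2$ the changes of sign of the coordinates. Thus the property holds for a closed normal subgroup and for the compact quotient by it, and fails for the whole group. What survives on every Polish group is almost sure continuity at each fixed point (theorem \ref{polish_thm}). We do not settle the case of a general Banach space.

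In the locally compact proof, a sequence witnessing a discontinuity of one path is shifted into a set of positive Haar measure. In infinite dimensions the witnessing directions depend on the path, and we have to construct a measure adapted to them (theorem \ref{action_thm}). To do so we compare two paths which differ by a Gaussian shift. This shift has small variance in each direction, although its norm may be very large. A reflection in the midpoint lets the two paths exchange their small corrections, and Talagrand's inequality \cite{TA} bounds the cost of the exchange independently of the dimension.

The closest result we know for general Polish groups is due to Glasner, Tsirelson and Weiss \cite[section 2]{GTW}. They show by a category argument that an orbit which is separable in $L_\infty$ of the whole probability space is norm continuous. A natural modification gives such separability only after an event of small probability is discarded. That event is not shift invariant, and the category argument then yields just theorem \ref{polish_thm}. For compact groups, a statement close to Peled's appears in the work of Vershik, Zatitskiy and Petrov on virtually continuous functions \cite[proposition 5]{VZP}.

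\section{Definitions, theorems and remarks}

Throughout, $G$ is a Polish group and $H$ is a real separable Hilbert space with norm $|\cdot|$. The open ball of radius $r$ around $0$ is $B_r$. Fields are real valued unless stated otherwise. As in \cite{TS,PE}, they are defined on a standard (Lebesgue) probability space $(\Omega,\cf,\Prob)$.

\begin{definition}
A field $(X_t)_{t\in G}$ is \emph{stationary} if for each $s\in G$ the field $(X_{st})_{t\in G}$ has the same finite dimensional distributions as $(X_t)_{t\in G}$. It is \emph{measurable} if it has a modification which is measurable for the product of $\cf$ and the Borel $\sigma$-algebra of $G$. It is \emph{sample continuous} if it has a modification almost all of whose paths are continuous on $G$.
\end{definition}

\begin{definition}
Let $T\subset G$ be any set. A modification $\xi$ of $(X_t)_{t\in T}$ is \emph{natural} if there is a second countable topology $\ct$ on $T$ in which almost every path $\xi(\omega,\cdot)$ is continuous.
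\end{definition}

\begin{remark}\label{unique_remark}
Two natural modifications on the same set almost surely have the same path \cite{TS}. Indeed, both are continuous in the topology generated by their two topologies, and they agree almost surely on a countable set dense for that topology.
\end{remark}

\begin{definition}
A subset of an Abelian Polish group is \emph{Haar null} if it is contained in a Borel set $N$ for which some Borel probability measure $\mu$ satisfies $\mu(N+x)=0$ for all $x$.
\end{definition}

Our main result is:

\begin{theorem}\label{hilbert_thm}
For a measurable stationary field $(X_t)_{t\in H}$ exactly one of the following holds:
\begin{enumerate}
\item The field is sample continuous.
\item Every set $T\subset H$ on which the field has a natural modification is Haar null.
\end{enumerate}
In the second case one measure $\mu$, depending only on the field, serves for all these sets $T$.
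\end{theorem}

\begin{remark}
In finite dimensions the Haar null sets are the Lebesgue null sets, and we recover Peled's theorem for $\R^n$. Among the other notions of null set proposed in \cite{PE} are first category sets and Gaussian null sets. The theorem is false for both (section \ref{counter_section}).
\end{remark}

\begin{corollary}\label{main_cor}
Let $(X_t)_{t\in H}$ be a measurable stationary field with values in a separable metrizable space. It has a natural modification on $H$ if and only if it is sample continuous.
\end{corollary}

The compact group $\{-1,1\}^\N$ acts continuously on $\ell^2$ by coordinatewise multiplication. Let
\[G_0:=\ell^2\rtimes\{-1,1\}^\N,\qquad (u,\sigma)(u',\sigma')=(u+\sigma u',\sigma\sigma').\]
With the product topology this is a Polish group.

\begin{theorem}\label{counter_thm}
There is a measurable stationary field on $G_0$, with values in $[0,1]$, which has a natural modification on all of $G_0$ and is not sample continuous. Almost every path of its natural modification is discontinuous.
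\end{theorem}

The core of theorem \ref{hilbert_thm} is the following statement about group actions. We write an action of $H$ on a space $Y$ as $(y,t)\mapsto y+t$.

\begin{theorem}\label{action_thm}
Let $H$ act continuously on a compact metric space $Y$, preserving a Borel probability measure $\nu$. Let $O^+,O^-\subset Y$ be open, and put $S^\pm(y):=\{t\in H\ |\ y+t\in O^\pm\}$. Assume that\footnote{This set is analytic, hence measurable \cite[21.10]{KE}. We use this fact without further comment.}
\[p:=\nu\{y\ |\ \overline{S^+(y)}\cap\overline{S^-(y)}\ne\emptyset\}>0.\]
Then there is a Borel probability measure $\mu$ on $H$ such that for every sequence of Borel sets $C_j\subset H$,
\[\mu\Big(\bigcup_j C_j\Big)\le\frac1p\,\nu\{y\ |\ \text{some $C_j$ meets both $S^+(y)$ and $S^-(y)$}\}.\]
\end{theorem}

\begin{remark}
The right hand side does not change when all the $C_j$ are shifted by the same vector. So the inequality holds for every shift of $\mu$, and this is what lets $\mu$ stand in for Haar measure.
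\end{remark}

\section{Proofs and some remarks}

We start with two lemmas valid on any Polish group. Both are essentially known.

\begin{lemma}\label{prob_lemma}
A bounded measurable stationary field on $G$ is continuous in probability.
\end{lemma}
\begin{proof}
The pseudometric $\rho(s,t):=\E|X_s-X_t|$ is Borel and left invariant. It is separable because $L_1(\Omega)$ is. Hence the $\rho$-ball $V$ of radius $\eps$ around the identity is a Borel set, countably many left shifts of which cover $G$. By Pettis' theorem \cite[9.9]{KE}, $V^{-1}V$ is a neighborhood of the identity. It lies in the $\rho$-ball of radius $2\eps$.
\end{proof}

Let $X$ be such a field and let $\cc=(C_j)$ be a countable family of closed subsets of $G$. Choose countable dense sets $D_j\subset C_j$, and for $\delta>0$ define
\[w_\delta(\cc):=\Prob\big(|X_s-X_t|>\delta\text{ for some $j$ and some }s,t\in D_j\big).\]
For $t\in C_j$, lemma \ref{prob_lemma} shows that $X_t$ is an almost sure limit of variables indexed by $D_j$. So up to a null set this event does not depend on the choice of the $D_j$. By stationarity, $w_\delta(\cc)$ is unchanged when all the $C_j$ are shifted on the left by the same element.

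The next lemma is a form of Tsirelson's uniform Lusin theorem \cite{TS}.

\begin{lemma}\label{cover_lemma}
If $X$ has a natural modification on $T\subset G$, then for all $\delta,\eps>0$ there is a countable family $\cc$ of closed sets which covers $T$ and has $w_\delta(\cc)<\eps$.
\end{lemma}
\begin{proof}
Let $\xi$ be the modification and $(U_i)_{i\in\N}$ a basis of its topology $\ct$. Let $\Omega_0$ be an event of full probability on which the paths are $\ct$-continuous. For $\omega\in\Omega_0$ let $I(\omega)$ be the set of $i$ for which $\xi(\omega,\cdot)$ oscillates by at most $\delta$ on $U_i$. The oscillation can be computed on a countable $\ct$-dense subset of $U_i$, so $I:\Omega_0\to\{0,1\}^\N$ is measurable. As the probability space is standard, Lusin's theorem gives a compact set $K\subset I(\Omega_0)$ with $\Prob(I\in K)>1-\eps$.

Fix $t\in T$. Every member of $K$ contains an index $i$ with $t\in U_i$. By compactness, some finite set of such indices meets every member of $K$. Therefore the sets $V_J:=\bigcap_{i\in J}U_i$, where $J$ runs over the finite sets meeting every member of $K$, cover $T$. If $I(\omega)\in K$, then $\xi(\omega,\cdot)$ oscillates by at most $\delta$ on each $V_J$. Let $\cc$ consist of the closures of the $V_J$ in $G$, and compute $w_\delta(\cc)$ using dense subsets of the $V_J$.
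\end{proof}

For a bounded field on $H$ which is not sample continuous, our task is therefore to find $\delta,p>0$ and a probability measure $\mu$ such that
\begin{equation}\label{main_ineq}
\mu\Big(\bigcup_jC_j\Big)\le\frac1p\,w_\delta(\cc)\quad\text{for every countable family $\cc=(C_j)$ of closed sets.}
\end{equation}

\subsection{Discontinuity at a fixed point}

This is the simpler case, and it uses no geometry. Fix a countable dense set $D\subset H$. For rational $q$ define the random closed sets
\[L_q:=\overline{\{d\in D\ |\ X_d<q\}},\qquad R_q:=\overline{\{d\in D\ |\ X_d>q\}}.\]
By lemma \ref{prob_lemma}, any other choice of $D$ gives the same sets almost surely. Comparing $D$ with its shifts, we see that the joint distribution of these sets (that is, of their distance functions) is shift invariant.

The measure below is the law of a random series, as in \cite{CH} and in the treatment of Abelian groups in \cite{PE}.

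\begin{lemma}\label{fixed_lemma}
Let $X$ be a bounded measurable stationary field on $H$. If $q<q'$ and $p:=\Prob(0\in L_q\cap R_{q'})>0$, then \eqref{main_ineq} holds for some $\mu$, with $\delta=q'-q$.
\end{lemma}
\begin{proof}
Enumerate $D$. On the event $0\in L_q\cap R_{q'}$, take the first point of $D\cap B_{2^{-n}}$ at which $X<q$, and the first at which $X>q'$. Let $\lambda_n$ be the law of this pair conditioned on the event. Applying the same rule to the shifted field $(X_{x+d})_{d\in D}$, we get for every $x\in H$
\begin{equation}\label{pair_ineq}
p\,\lambda_n\{(h,h')\ |\ x+h\text{ and }x+h'\text{ lie in a common }C_j\}\le w_\delta(\cc).
\end{equation}
Take pairs $(h_n^-,h_n^+)$ with laws $\lambda_n$ and fair signs $\sigma_n$, all independent. Let $\mu$ be the law of $t:=\sum_nh_n^{\sigma_n}$, and let $t^{(n)}$ be the same sum with $\sigma_n$ reversed. Conditioning on the terms other than the $n$'th and using \eqref{pair_ineq}, we find that $t$ and $t^{(n)}$ lie in a common $C_j$ with probability at most $w_\delta(\cc)/p$.

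For each $j$ the event $\{t\in C_j\}$ can be approximated by events depending on finitely many of the pairs and signs. Since reversing $\sigma_n$ preserves the measure, it follows that $\Prob(t\in C_j,\ t^{(n)}\notin C_j)\to0$. Hence $\mu(C_1\cup\dots\cup C_J)\le w_\delta(\cc)/p$ for every $J$.
\end{proof}

\subsection{Discontinuity at a random point}

Here we prove theorem \ref{action_thm}, and we keep its notation. Let
\[Z:=\bigcap_n\,(O^++B_{1/n})\cap(O^-+B_{1/n}).\]
This is a Borel set, and $y+t\in Z$ if and only if $t\in\overline{S^+(y)}\cap\overline{S^-(y)}$. Put $M:=1/p$. We call a random pair $(a,t)$ in $Y\times H$ \emph{admissible} if
\[\law(a)\le M\nu\qquad\text{and}\qquad a+t\in Z\ \text{ almost surely.}\]
Admissible pairs exist: draw $a$ from $\nu$ conditioned on $Z+H$, and choose $t$ by the Jankov--von Neumann selection theorem \cite[18.1]{KE}.

We will use four standard facts. Here $\Ent(\cdot|\cdot)$ is relative entropy and $W_2$ is the quadratic transportation distance.
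\begin{enumerate}
\item[(F1)] If $K,K'\subset Y$ are disjoint compact sets, then $K+B_\eta$ misses $K'$ for all small $\eta$.
\item[(F2)] Let $z$ be a random point of $Y$, let $O\subset Y$ be open and let $\theta>0$. There is $\eta>0$ such that, outside an event of probability at most $\theta$, $z\in O$ implies $z+B_\eta\subset O$. This follows from (F1) and inner regularity.
\item[(F3)] (Talagrand \cite{TA}.) Let $\gamma$ be the centered Gaussian measure with covariance $\beta^2I$ on a finite dimensional Euclidean space. Then $W_2(\pi,\gamma)^2\le2\beta^2\Ent(\pi|\gamma)$ for every probability measure $\pi$.
\item[(F4)] The shift of this $\gamma$ by a vector $h$ has relative entropy $|h|^2/(2\beta^2)$ with respect to $\gamma$, and it differs from $\gamma$ by at most $|h|/\beta$ on each Borel set.
\end{enumerate}

The following lemma is the main step. It moves $t$ slightly, so that the new time carries one random point into $Z$ and another into $O^\pm$, while both points stay typical for $\nu$.

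\begin{lemma}\label{reflection_lemma}
Let $(a,t)$ be admissible, let $O$ be one of $O^+,O^-$, and let $\eps>0$. On an extension of the probability space there are an admissible pair $(a^*,t^*)$ and a random point $b\in Y$ such that:
\begin{enumerate}
\item $\Prob(b\in A)\le M\nu(A)+\eps$ for every Borel set $A\subset Y$.
\item With probability at least $1-\eps$,
\[t^*-t\in B_\eps,\qquad b\in a+B_\eps,\qquad b+t^*\in O.\]
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $r>0$ with $10r+\sqrt r<\eps$.

\emph{Three approximations of $t$.} We choose Borel functions $c,s,e$ of $(a,t)$, each taking finitely many values in $H$. The order of the choices matters.
\begin{itemize}
\item Choose $c$ with $|t-c|<r$ outside an event of probability $r/4$. Let $k$ be the number of its values, and fix $0<\beta\le1$ with $2\beta^2\log(Mk)\le r^2$.
\item Since $a+t\in Z$, the open set $\{s\ |\ a+s\in O\}$ meets $t+B_{r\beta}$. Taking the first suitable term of a dense sequence and truncating, we get $s$ with $|t-s|<r\beta$ and $a+s\in O$ outside an event of probability $r/4$.
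\item By (F2), choose $0<\eta\le r\beta$ so that $a+s+B_\eta\subset O$ outside a further event of probability $r/4$.
\item Choose $e$ with $t-e\in B_\eta$ outside an event of probability $r/4$.
\end{itemize}
All of these hold on an event $\Gamma$, determined by $(a,t)$, with $\Prob(\Gamma)\ge1-r$. On $\Gamma$ we have $|s-c|<2r$ and $|s-e|<2r\beta$. Redefine $s:=c$ outside $\Gamma$. Then $v:=s-c$ always satisfies $|v|<2r$.

\emph{The midpoint.} Let $V$ be the finite dimensional space spanned by the values of $c,s,e$. Let $\gamma$ be the centered Gaussian measure on $V$ with covariance $\beta^2I$, and let $g$ have law $\gamma$ and be independent of $(a,t)$. Define
\[x:=g-\tfrac12v\in V,\qquad m:=a-x\in Y.\]
Let $\pi_{m,c}$ be the conditional law of $x$ given $(m,c)$. We show that it is close to $\gamma$.

Let $\kappa$ be the uniform measure on the $k$ values of $c$, and put $\Lambda:=\nu\otimes\kappa\otimes\gamma$. Since $\nu$ is invariant, the bijection $(y,c,x)\mapsto(y+x,c,x)$ preserves $\Lambda$. Using the chain rule for relative entropy twice,
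\begin{align*}
\E\Ent(\pi_{m,c}|\gamma)&\le\Ent(\law(m,c,x)|\Lambda)=\Ent(\law(a,c,x)|\Lambda)\\
&=\Ent(\law(a,c)|\nu\otimes\kappa)+\E\Ent\big(\law(x\,|\,a,c)\,\big|\,\gamma\big)\\
&\le\log(Mk)+\frac{r^2}{2\beta^2}.
\end{align*}
In the last line the first term is bounded because $\law(a,c)\le Mk\,\nu\otimes\kappa$. For the second, the law of $x$ given $(a,c)$ is a mixture of shifts of $\gamma$ by vectors of norm less than $r$, so (F4) and convexity apply. Now (F3) and the choice of $\beta$ give
\[\E\,W_2(\pi_{m,c},\gamma)^2\le2r^2.\]

\emph{The reflection.} Since $\gamma$ is symmetric, the $W_2$ distance from $\pi_{m,c}$ to its image under $x\mapsto-x$ is at most $2W_2(\pi_{m,c},\gamma)$. Optimal couplings can be chosen measurably in the marginals \cite[corollary 5.22]{VI}. So we can draw $x'$ whose conditional law given $(m,c)$ is also $\pi_{m,c}$, with
\begin{equation}\label{reflection_ineq}
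\E|x+x'|^2\le8r^2.
\end{equation}
Next draw $(a',t',g')$ from the conditional law of $(a,t,g)$ given $(m,c,x)$, evaluated at $(m,c,x')$. This triple has the same law as $(a,t,g)$, and it has the \emph{same} values of $m$ and $c$. Denote by $s',e',v',\Gamma'$ the other objects attached to it. Almost surely
\[a=m+x,\quad a'=m+x',\quad 2g=2x+v,\quad 2g'=2x'+v',\quad s'=c+v'.\]
Define
\begin{align*}
a^*&:=a-2g=m-x-v,\\
b&:=a'-2g'+s'-e'=m-x'+c-e',\\
t^*&:=t'+x+x'+v.
\end{align*}
Adding, we get
\begin{equation}\label{exchange_eq}
a^*+t^*=a'+t',\qquad b+t^*=a+s+(t'-e').
\end{equation}

\emph{Verification.} As $g$ is independent of $a$ and $\nu$ is invariant, $\law(a^*)\le M\nu$. By \eqref{exchange_eq}, $a^*+t^*\in Z$ almost surely. So $(a^*,t^*)$ is admissible.

The point $b$ has the same law as $a-2\big(g-\frac12(s-e)\big)$. Condition on $(a,t)$. On $\Gamma$ we have $|\frac12(s-e)|<r\beta$, so (F4) gives
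\[\Prob(b\in A)\le\Prob(a-2g\in A)+r+\Prob(\Gamma^c)\le M\nu(A)+2r.\]
This proves (1).

By \eqref{reflection_ineq}, the event $\Gamma\cap\Gamma'\cap\{|x+x'|\le\sqrt r\}$ has probability at least $1-10r$. On this event $t$ and $t'$ are both within $r$ of $c$, so $|t^*-t|<4r+\sqrt r$. By \eqref{exchange_eq}, $b+t^*\in a+s+B_\eta\subset O$. Also $b=a+h$, where $h=(s-t)+(t'-e')+(t-t^*)$ has norm less than $6r+\sqrt r$. This proves (2).
\end{proof}

\begin{remark}
The dimension of $V$ is not controlled, and it appears in none of the estimates. The inner product is needed because one norm must bound both the entropy of a shift in (F4) and the transportation cost in (F3).
\end{remark}

\begin{proof} (of \underline{theorem \ref{action_thm}})
We construct admissible pairs $(a_n,t_n)$ inductively, starting from any admissible pair and $\eps_1:=1/4$. At step $n$, toss a fair sign $\sigma_n$, independent of everything constructed so far. Apply lemma \ref{reflection_lemma} to $(a_n,t_n)$ with $O=O^{\sigma_n}$ and $\eps=\eps_n$, obtaining $(a_{n+1},t_{n+1})$ and $b_n$.\footnote{Formally, the lemma gives for each sign a conditional law of $(a^*,t^*,b)$ given $(a,t)$, and we use the one selected by $\sigma_n$. Admissibility is preserved under mixtures.} By (F2) there is $\eta_n>0$ such that $b_n+t_{n+1}+B_{\eta_n}\subset O^{\sigma_n}$ with probability at least $1-2\eps_n$. Put $\eps_{n+1}:=\frac13\min(\eps_n,\eta_n)$.

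Then $\sum_{i>n}\eps_i\le\frac12\min(\eps_n,\eta_n)$. By the Borel--Cantelli lemma, $t_n$ converges almost surely to some $t$. Moreover $t-t_{n+1}\in B_{\eta_n}$ with probability at least $1-\eps_n$. Hence
\begin{equation}\label{hit_eq}
\Prob(b_n+t\in O^{\sigma_n})\to1.
\end{equation}
We take $\mu$ to be the law of $t$.

We claim that for every Borel set $A\subset Y$,
\begin{equation}\label{close_eq}
\Prob(b_n\in A,\ a_n\notin A)\to0.
\end{equation}
Given $\theta>0$, take compact sets $K'\subset A$ and $K\subset Y\setminus A$ with $\nu(K\cup K')>1-\theta$. For large $n$ the set $K+B_{\eps_n}$ misses $K'$. The event in \eqref{close_eq} then implies that $b_n\notin a_n+B_{\eps_n}$, or that one of $a_n,b_n$ lies outside $K\cup K'$. Its probability is thus at most $2M\theta+2\eps_n$, which proves the claim.

Now let the sets $C_j$ be given. The sets $A_j^\pm:=\{y\ |\ S^\pm(y)\cap C_j\ne\emptyset\}$ are open. Put $A:=\bigcup_j(A_j^+\cap A_j^-)$. We have to show that $\mu(\bigcup_jC_j)\le M\nu(A)$.

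Fix $j$. If $t\in C_j$ and $b_n+t\in O^{\sigma_n}$, then $b_n\in A_j^{\sigma_n}$. So \eqref{hit_eq} and \eqref{close_eq} give
\[\Prob(t\in C_j,\ a_n\notin A_j^{\sigma_n})\to0.\]
Let $\cg_n$ be the $\sigma$-algebra generated by $(a_i,t_i)_{i\le n}$. Since $t=\lim t_n$, there are events $E_n\in\cg_n$ whose symmetric difference with $\{t\in C_j\}$ has probability tending to $0$. The sign $\sigma_n$ is independent of $\cg_n$, so
\[\Prob(E_n,\ a_n\notin A_j^+\cap A_j^-)\le2\,\Prob(E_n,\ a_n\notin A_j^{\sigma_n})\to0.\]
Hence $\Prob(t\in C_j,\ a_n\notin A)\to0$ for each $j$. It follows that for every $J$,
\[\mu(C_1\cup\dots\cup C_J)\le\limsup_n\Prob(a_n\in A)\le M\nu(A).\qedhere\]
\end{proof}

\subsection{Application to stationary fields}

\begin{proof} (of \underline{theorem \ref{hilbert_thm}})
The alternatives exclude each other, since a continuous modification is natural and $H$ is not Haar null. Assume that $X$ is not sample continuous.

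We first reduce to bounded fields. Suppose that $\arctan X$ and $\sin X$ have continuous modifications $u$ and $v$. Almost surely $\{|u|<\pi/2\}$ is a dense open set on which $v=\sin\tan u$. If $|u(t)|=\pi/2$ at some point, then by connectedness $v$ takes both values $\pm1$ in every ball around $t$, which is impossible. So $\tan u$ is a continuous modification of $X$, contrary to our assumption. Thus one of $\arctan X$, $\sin X$ is not sample continuous. Each of them has a natural modification wherever $X$ has one, so we may assume that $X$ is bounded.

Next we prove \eqref{main_ineq}. By lemma \ref{fixed_lemma} and stationarity, we may assume that almost surely
\begin{equation}\label{no_fixed_eq}
D\cap L_q\cap R_{q'}=\emptyset\quad\text{for all rational }q<q'.
\end{equation}
There are rationals $q_1<q_4$ such that $L_{q_1}\cap R_{q_4}\ne\emptyset$ with positive probability. Otherwise almost every path on $D$ would extend continuously to $H$, and by lemma \ref{prob_lemma} the extension would be a modification of $X$. Choose rationals $q_1<q_2<q_3<q_4$ and $0<\delta<q_3-q_2$, and put
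\[S^+:=H\setminus L_{q_3},\qquad S^-:=H\setminus R_{q_2}.\]
By \eqref{no_fixed_eq}, every $d\in D$ with $X_d>q_4$ lies in $S^+$, so $R_{q_4}\subset\overline{S^+}$. Similarly $L_{q_1}\subset\overline{S^-}$. Hence $p:=\Prob(\overline{S^+}\cap\overline{S^-}\ne\emptyset)>0$.

Let $Y$ be the space of pairs $y=(y^+,y^-)$ of $1$-Lipschitz functions $H\to[0,1]$, with the topology of pointwise convergence. It is compact and metrizable, and $H$ acts on it continuously by shifts. The law $\nu$ of the pair
\[\big(\min(1,\operatorname{dist}(\cdot,L_{q_3})),\ \min(1,\operatorname{dist}(\cdot,R_{q_2}))\big)\]
is invariant. For $O^\pm:=\{y\ |\ y^\pm(0)>0\}$, the sets $S^\pm(y)$ attached to this pair are our $S^\pm$. So theorem \ref{action_thm} gives $\mu$ with
\[\mu\Big(\bigcup_jC_j\Big)\le\frac1p\,\Prob(\text{some $C_j$ meets both $S^+$ and $S^-$}).\]
If $C_j$ meets the open sets $S^\pm$, then so does its dense subset $D_j$. For each fixed $t$, lemma \ref{prob_lemma} shows that almost surely $t\in S^+$ implies $X_t\ge q_3$ and $t\in S^-$ implies $X_t\le q_2$. The last probability is therefore at most $w_\delta(\cc)$, and \eqref{main_ineq} follows.

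Finally, suppose $X$ has a natural modification on $T$. Lemma \ref{cover_lemma} gives covers $\cc_n$ of $T$ with $w_\delta(\cc_n)<1/n$. The Borel set $N:=\bigcap_n\bigcup\cc_n$ contains $T$. Applying \eqref{main_ineq} to the shifted covers, we get $\mu(N+x)\le1/(pn)$ for all $x$ and $n$. So $T$ is Haar null.
\end{proof}

\begin{proof} (of \underline{corollary \ref{main_cor}})
A continuous modification is natural. Conversely, let $\xi$ be a natural modification, and embed the space of values in $[0,1]^\N$. By theorem \ref{hilbert_thm} each coordinate of the field is sample continuous. By remark \ref{unique_remark} each coordinate of $\xi$ itself has almost surely continuous paths.
\end{proof}

\subsection{Counter examples}\label{counter_section}

Two short examples show that the choice of null sets in theorem \ref{hilbert_thm} matters.
\begin{enumerate}
\item On $\R$ let $X_t$ be the fractional part of $t+\theta$, with $\theta$ uniform in $[0,1]$. This process is not sample continuous. If $T$ is residual and has Lebesgue measure zero, then almost surely no jump falls in $T$, and the paths are continuous on $T$.
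\item On $\ell^2$ let $X_t:=\cos(\theta+\sum_j\zeta_jt_j)$, where $\theta$ is uniform in $[0,2\pi]$ and the $\zeta_j$ are fair signs, all independent. The points $\frac\pi n(\zeta_1,\dots,\zeta_n,0,\dots)$ lie in a fixed countable set and tend to $0$, and the field equals $-X_0$ at them. So it is not sample continuous. On $T=\ell^1$ its paths are continuous in the $\ell^1$ norm. This set is not Gaussian null, as it carries a non-degenerate Gaussian measure on $\ell^2$.
\end{enumerate}

We turn to theorem \ref{counter_thm}. We will use averages $m_k$ which are nearly $0$ at typical points. Changes of sign bring a typical point into a region where $m_k$ is affine. There each group element adds nearly a constant to $m_k$, so no single element can make two points with well separated values of $m_k$ both typical.

\begin{proof} (of \underline{theorem \ref{counter_thm}})
Put $\delta_k:=4^{-k}$ for $k\ge1$, and split $\N$ into blocks $I_k$ of sizes $\delta_k^{-14}$. Let $\Omega:=(\R/2\Z)^\N$ with its Haar probability measure. For $g=(u,\sigma)\in G_0$ define
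\[(g\omega)_j:=\sigma_j\omega_j+\delta_k^{-2}u_j\qquad(j\in I_k).\]
This is a continuous measure preserving action. Write $\|x\|\in[0,1]$ for the distance from $x\in\R/2\Z$ to $0$, regard $[0,1]$ as a subset of $\R/2\Z$, and set
\[m_k(\omega):=\delta_k^{14}\sum_{j\in I_k}\|\omega_j\|-\frac12,\qquad Q_k(\alpha):=\{\omega\ |\ \omega_j\in[\alpha\delta_k^4,1-\alpha\delta_k^4]\text{ for all }j\in I_k\}.\]

\emph{The field.} Consider the disjoint sets
\[Z_k:=Q_k(1)\cap\{|m_k|\le\delta_k^6\},\qquad Z_k':=Q_k(1)\cap\{m_k\ge4\delta_k^6\}.\]
Their interiors contain, respectively, the compact sets
\[F_k:=Q_k(2)\cap\{m_k=0\},\qquad F_k':=Q_k(2)\cap\{m_k=5\delta_k^6\}.\]
Choose continuous $\varphi_k,\psi_k:\Omega\to[0,1]$ such that $\varphi_k$ is $1$ on $F_k$ and $0$ outside $Z_k$, while $\psi_k$ is $1$ on $F_k'$ and $0$ outside $Z_k'$. Put
\[f_n:=\varphi_1\cdots\varphi_{n-1}\psi_n,\qquad f:=\sum_nf_n,\qquad X_g(\omega):=f(g^{-1}\omega).\]
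For $n<n'$ we have
\begin{equation}\label{support_eq}
\{f_n\ne0\}\subset Z_n',\qquad\{f_{n'}\ne0\}\subset Z_n.
\end{equation}
So $f$ is a Borel function with values in $[0,1]$, and $X$ is measurable and stationary.

\emph{The field is natural.} For $x\in[\delta_k^4,1-\delta_k^4]$ and real $y$,
\[\big|\,\|x+y\|-x-y\,\big|\le2\delta_k^{-4}y^2,\]
because the left side vanishes for $|y|\le\delta_k^4$ and never exceeds $2|y|$. Fix $g=(u,\sigma)$. Taking $y=\delta_k^{-2}\sigma_ju_j$ and averaging over $I_k$, we obtain for all $z\in Q_k(1)$
\[\Big|m_k(gz)-m_k(z)-\delta_k^{12}\sum_{j\in I_k}\sigma_ju_j\Big|\le2\delta_k^6\sum_{j\in I_k}u_j^2.\]
The right side is less than $\delta_k^6/2$ for all $k\ge k_0(g)$. For these $k$,
\begin{equation}\label{gap_eq}
m_k(gz')-m_k(gz)>2\delta_k^6\qquad\text{whenever }z\in Z_k,\ z'\in Z_k'.
\end{equation}

Let $A_l:=\{\omega\ |\ |m_k(\omega)|\le\delta_k^6\text{ for all }k\ge l\}$, a compact set. Chebyshev's inequality gives $\Prob(|m_k|>\delta_k^6)\le\delta_k^2$, so $\bigcup_lA_l$ has full measure. By \eqref{gap_eq}, for $n\ge\max(l,k_0(g))$ the sets $gZ_n$ and $gZ_n'$ cannot both meet $A_l$. By \eqref{support_eq}, at most one such $n$ has $f_n(g^{-1}\,\cdot)$ not identically zero on $A_l$. Hence $X_g|_{A_l}$ is a finite sum of continuous functions.

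We thus have a map $g\mapsto(X_g|_{A_l})_l$ from $G_0$ to the separable metrizable space $\prod_lC(A_l)$. The topology it induces on $G_0$ is second countable. In that topology $g\mapsto X_g(\omega)$ is continuous for every $\omega\in\bigcup_lA_l$.

\emph{The paths are discontinuous.} The variables $x_j:=\|\omega_j\|$ are independent and uniform in $[0,1]$. For $j\in I_k$ let $y_j$ be the point of $[3\delta_k^4,1-3\delta_k^4]$ nearest to $x_j$, and put
\[c_k:=\delta_k^{14}\sum_{j\in I_k}y_j-\frac12,\qquad z_j:=y_j-c_k.\]
Then $\E(y_j-x_j)^2=18\delta_k^{12}$ and $\E c_k^2\le\delta_k^{14}$. Consequently
\[\E\sum_{j\in I_k}\delta_k^4(z_j-x_j)^2\le38\delta_k^2,\qquad\Prob(|c_k|>\delta_k^4/2)\le4\delta_k^6.\]
So almost surely the vector with coordinates $u_j:=\delta_k^2(z_j-x_j)$ lies in $\ell^2$, and $|c_k|\le\delta_k^4/2$ for all but finitely many $k$. Fix such an $\omega$. In the exceptional blocks redefine $z_j:=1/2$, and change $u$ accordingly. Now $z\in Q_k(5/2)$ and $m_k(z)=0$ for every $k$, so $f(z)=0$. Choose $\sigma$ with $\sigma_j\omega_j=x_j$. Then $z=g^{-1}\omega$ for $g:=(u,\sigma)^{-1}$.

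Let $h_n\in G_0$ be the translation by $5\delta_n^81_{I_n}$. This vector has norm $5\delta_n$, so $h_n$ tends to the identity. The element $h_n$ adds $5\delta_n^6<\delta_n^4/2$ to each coordinate in $I_n$. Hence $h_nz$ lies in $F_n'$, and in $F_k$ for all $k\ne n$, so $f(h_nz)=1$. We conclude that $X_{gh_n^{-1}}(\omega)=1$ for all $n$, while $X_g(\omega)=0$.

Thus almost every path of the natural modification is discontinuous. By remark \ref{unique_remark}, the field has no continuous modification.
\end{proof}

\section{Generalization to other Polish groups}

The proof of theorem \ref{hilbert_thm} does not need one inner product for all scales. Call a seminorm \emph{Hilbertian} if its square is a quadratic form. The following theorem covers in particular all nuclear Fr\'echet spaces, such as $\R^\N$, the Schwartz space and the smooth functions on a compact manifold.

\begin{theorem}[Theorem \ref{hilbert_thm} in Fr\'echet spaces]\label{frechet_thm}
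Let $E$ be a separable Fr\'echet space whose topology is defined by Hilbertian seminorms, and let $E_0$ be a closed additive subgroup of $E$. Then theorem \ref{hilbert_thm} holds with $E/E_0$ in place of $H$.
\end{theorem}
\begin{proof}
First let $E_0=\{0\}$. Define balls, distances and Lipschitz functions by a complete invariant metric, and use convex neighborhoods in the connectedness argument. Only the proof of lemma \ref{reflection_lemma} needs any further change.

In that proof let $|\cdot|$ be a continuous Hilbertian seminorm with $\{|h|<\eps\}\subset B_\eps$. Replace the requirement $\eta\le r\beta$ by $B_\eta\subset\{|h|<r\beta\}$. The seminorm may be degenerate on $V$. Add to its square on $V$ a positive definite form, so small that the inequalities $|v|<2r$ and (on $\Gamma$) $|s-e|<2r\beta$ remain true. This is possible because they involve only finitely many vectors. Define $\gamma$ using the resulting Euclidean norm. Then \eqref{reflection_ineq} holds for this norm, hence also for the smaller seminorm, and the rest is unchanged.

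In general, pull the field back to $E$ by the quotient map $\phi$. A continuous modification of the pulled back field is almost surely invariant under a countable dense subset of $E_0$, hence under $E_0$, and so it descends to $E/E_0$. Thus if the field is not sample continuous, we obtain \eqref{main_ineq} on $E$ for the pullback of $\arctan X$ or of $\sin X$. The value of $w_\delta$ does not change when a family is pulled back by $\phi$. So the image of $\mu$ under $\phi$ satisfies \eqref{main_ineq} on $E/E_0$, and lemma \ref{cover_lemma} finishes the proof as before.
\end{proof}

On an arbitrary Polish group, the category argument of \cite[section 2]{GTW} shows that discontinuities can only occur at random points, as they do in theorem \ref{counter_thm}.

\begin{theorem}\label{polish_thm}
Let $\xi$ be a natural modification on $G$ of a measurable stationary field. For each $t\in G$, almost every path of $\xi$ is continuous at $t$.
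\end{theorem}
\begin{proof}
Passing to $\arctan\xi$, we may assume that the field is bounded. Given $\delta,\eps>0$, cover $G$ as in lemma \ref{cover_lemma}. By Baire's theorem one of the closed sets has an interior point. Some left shift $C$ of that set is a neighborhood of $t$, and $w_\delta(\{C\})<\eps$. Compute $w_\delta$ using a countable subset of $C$ which is dense both in the topology of $G$ and in the topology witnessing that $\xi$ is natural. We find that $\xi$ oscillates by more than $\delta$ on $C$ with probability less than $\eps$. Now let $\eps\to0$ and then $\delta\to0$.
\end{proof}

\section{Open problems}

\begin{enumerate}
\item Does corollary \ref{main_cor} hold on every separable Banach space, or on every Abelian Polish group? This part of Peled's question remains open, even for $c_0$ and for $\ell^p$ with $p\ne2$. The missing ingredient is lemma \ref{reflection_lemma}. Every separable Banach space is a quotient of $\ell^1$, so for Banach spaces it would be enough to treat $\ell^1$.
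\item The group $G_0$ has no compatible two-sided invariant metric. Is there a counter example on a Polish group which has one, or on a Banach--Lie group?
\end{enumerate}

\begin{thebibliography}{9}

\bibitem{CH} J. P. R. Christensen, \emph{On sets of Haar measure zero in abelian Polish groups}, Israel J. Math. \textbf{13} (1972), 255--260.

\bibitem{GTW} E. Glasner, B. Tsirelson and B. Weiss, \emph{The automorphism group of the Gaussian measure cannot act pointwise}, Israel J. Math. \textbf{148} (2005), 305--329.

\bibitem{KE} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{PE} R. Peled, \emph{Restoring topology from shifts}, arXiv:math/0407283 (2004).

\bibitem{TA} M. Talagrand, \emph{Transportation cost for Gaussian and other product measures}, Geom. Funct. Anal. \textbf{6} (1996), 587--600.

\bibitem{TS} B. S. Tsirelson, \emph{The natural modification of a random process and its applications to random functional series and Gaussian measures}, Zap. Nauchn. Sem. LOMI \textbf{55} (1976), 35--63; English translation in J. Soviet Math. \textbf{16} (1981), 940--956.

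\bibitem{VZP} A. M. Vershik, P. B. Zatitskiy and F. V. Petrov, \emph{Virtual continuity of measurable functions and its applications}, arXiv:1410.0898 (2014).

\bibitem{VI} C. Villani, \emph{Optimal Transport: Old and New}, Springer, 2009.

\end{thebibliography}
\end{document}
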